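\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Well-posedness by noise: a short proof]{A short proof of well-posedness by noise for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gess and Maurelli showed that Brownian transport noise makes a scalar conservation law well-posed when the velocity field is bounded and Sobolev regular in space, even if its divergence is unbounded. We give a short, self-contained proof of their theorem, including the $L^1$ stability estimate. The kinetic equation is replaced by a linear inequality against monotone test functions, solutions are built from an ordinary differential equation, and the effect of the noise is read off from one explicit random weight.
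\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the stochastic scalar conservation law
\begin{equation}\label{eq:scl}
du+b(x,u)\cdot\nabla u\,dt+\nabla u\circ dW_t=0\quad\text{on }[0,T]\times\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
driven by a $d$-dimensional Brownian motion $W$. We give a short proof of the following theorem of Gess and Maurelli \cite{GM}. The complete statement, with their stability estimate, is Theorem \ref{thm:main}.

\begin{thm*}
Let $d<p\le\infty$, and let $b=b(x,\xi)$ satisfy
\begin{equation}\label{eq:H}
b\in L^\infty_{\xi,loc}(L^\infty_x)\cap L^1_{\xi,loc}(W^{1,1}_{x,loc}),\qquad
\Div b\in L^1_{\xi,loc}(L^1_x)\cap L^p_x(L^\infty_{\xi,loc}).
\end{equation}
Then \eqref{eq:scl} has exactly one entropy solution for each $u_0\in(L^1\cap L^\infty)(\R^d)$.
\end{thm*}

Without noise this is false. An example in \cite{GM}, with $d=1$ and $b(x,u)$ a multiple of $\sgn(x)\sqrt{|x|}\,u$ near $x=0$, has several entropy solutions. For linear transport equations, restoration of uniqueness by noise was discovered by Flandoli, Gubinelli and Priola \cite{FGP}. Attanasio and Flandoli \cite{AF} explained it by combining the renormalization theory of DiPerna and Lions \cite{DL} with a parabolic equation for expectations. The proof in \cite{GM} carries this idea over to the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}. Related arguments are used by Gess and Smith \cite{GS} for continuity equations with nonlinear noise, and by Wei, Tian and Lv \cite{WTL} for product fluxes with bounded divergence.

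We keep the plan of \cite{GM}, which has its roots in the deterministic theory (see Perthame \cite{Per}): construct a generalized solution, then use a single estimate to show both that it is a true solution and that it is unique. We also keep the passage to the frame moving with $W$, the DiPerna--Lions commutator, and the idea of a weight independent of $\xi$. The simplification comes from the way the steps are carried out.

Put $c(t,x,\xi)=b(x+W_t,\xi)$ and $L=\partial_t+c\cdot\nabla$. For an entropy solution $u$, the function $h=1_{\xi<u(t,x+W_t)}$ solves $Lh=\partial_\xi\tilde m$ with a measure $\tilde m\ge0$. We discard the measure and retain only the inequality
\begin{equation}\label{eq:intro}
(Lh,\vp)\le0\qquad\text{whenever $\vp$ is nondecreasing in $\xi$}.
\end{equation}
For homogeneous deterministic equations, formulations based on monotone functions of $\xi$ are due to Panov and to Brenier \cite{Bre}; see Perepelitsa \cite{Pere} for an account. The proof then has three steps.

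\emph{Existence.} The Lax--Friedrichs scheme, with continuous time and space, is an ordinary differential equation with a globally Lipschitz right-hand side, even for rough $b$. Its solutions satisfy \eqref{eq:intro} up to a vanishing error. Since \eqref{eq:intro} is linear, it passes to weak limits. Thus $b$ is never regularized, and we need neither Kru\v zkov's existence theory nor compactness for random measures.

\emph{Comparison.} If $h^1,h^2$ satisfy \eqref{eq:intro} and are nonincreasing in $\xi$, then $1-h^2$ is an admissible test function for $h^1$, and $-h^1$ is one for $h^2$, after mollification in $(t,x)$. This gives an inequality for $h^1(1-h^2)$, separately for each path of $W$. No derivative in $\xi$ appears, so no discontinuous function has to be integrated against a kinetic measure.

\emph{The noise.} The last inequality holds for all nonnegative weights $\psi(t,x)$, including those that depend on the future of $W$. Up to mollification we take
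\[
\psi(t,x)=1+2\int_t^Te^{-\lambda(s-t)}F(x+W_s)\,ds,\qquad F=\esssup_\xi|\Div b|.
\]
The time derivative of $\psi$ absorbs the divergence of $c$, and the remaining terms are bounded after conditioning on the past. This replaces the backward parabolic equation of \cite{GM}. It is a form of the It\^o--Tanaka trick of \cite{FGP}, written with conditioned future integrals in the manner of Kurtz \cite{Kur}.

Stochastic calculus is used only once, to change frame, and there the product rule for scalar processes is enough. Nothing beyond textbook results is assumed. A small change of the weight also relaxes $p>d$ to $p>d/2$, $p\ge1$ (Remark \ref{rem:half}).

\subsection{Notation}

The process $W$ has continuous paths and is a Brownian motion for a right-continuous filtration $(\F_t)$ on $(\Omega,\mathcal A,P)$, with $\F_0$ containing the null sets. We set $W_t=0$ for $t\le0$. A random field is \emph{progressive} if it is measurable for the product of the progressive $\sigma$-algebra and the Borel $\sigma$-algebra in the remaining variables. A subscript $t$ means evaluation at time $t$. The operators $\nabla$, $D$, $\Div$, $\Delta$ act on $x$.

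We always assume \eqref{eq:H}. Given $R>0$, we put $I=[-R,R]$ and
\[
B=\|b\|_{L^\infty(\R^d\times I)},\qquad K=\|\Div b\|_{L^1(\R^d\times I)},\qquad F(x)=\esssup_{\xi\in I}|\Div b(x,\xi)|,
\]
so that $B,K<\infty$ and $F\in L^p(\R^d)$. We use Borel representatives, chosen so that $|b|\le B$ and $|\Div b|\le F$ everywhere on $\R^d\times I$. Functions defined for $\xi\in I$ are extended by zero. We write
\[
\langle f,g\rangle=\int fg\,dx\,d\xi,\qquad (f,g)=\int_{-\infty}^T\langle f_t,g_t\rangle\,dt,
\]
and $\int_{[0,t]}\vp\,dm$ for the integral over $[0,t]\times\R^d\times\R$. Finally, $\rho^\ve(x)$ and $\bar\rho^\delta(t)$ are standard even, nonnegative, compactly supported mollifiers, with $\rho=\rho^1$.

\subsection{Organization of the paper}

Section \ref{sec:def} contains the notions of solution, the change of frame and the construction of generalized solutions. Section \ref{sec:wp} proves the key estimate and the theorem. Two routine measurability facts are checked in the appendix.

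\section{Definitions and the existence of generalized solutions}\label{sec:def}

We use the notion of solution from \cite{GM}.

\begin{defn}\label{def:entropy}
Let $u_0\in(L^1\cap L^\infty)(\R^d)$ and let $u:[0,T]\times\Omega\times\R^d\to\R$ be measurable. Put $\chi=1_{\xi<u}-1_{\xi<0}$ and $\chi_0=1_{\xi<u_0}-1_{\xi<0}$. Then $u$ is an \emph{entropy solution} of \eqref{eq:scl} if there are $R>0$ and a weakly-$*$ measurable random measure $m\ge0$ on $[0,T]\times\R^d\times\R$ with the following properties.
\begin{enumerate}
\item[(i)] $u\in L^\infty([0,T]\times\Omega;L^1(\R^d))$, $|u|\le R$ a.e., and $\langle\chi_t,\phi\rangle$ is progressive for each $\phi\in L^1(\R^{d+1})$.
\item[(ii)] The total mass of $m$ is in $L^\infty(\Omega)$, $m$ is a.s.\ supported in $\{|\xi|\le R\}$, and $\int_{[0,t]}\vp\,dm$ is progressive for each $\vp\in C_c^\infty([0,T]\times\R^{d+1})$.
\item[(iii)] For each such $\vp$ and a.e.\ $(t,\omega)$,
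\begin{equation}\label{eq:ito}
\begin{split}
\langle\chi_t,\vp_t\rangle=\langle\chi_0,\vp_0\rangle
&+\int_0^t\big\langle\chi,\partial_t\vp+\Div(b\vp)+\tfrac12\Delta\vp\big\rangle\,dr\\
&+\int_0^t\langle\chi,\nabla\vp\rangle\cdot dW_r-\int_{[0,t]}\partial_\xi\vp\,dm.
\end{split}
\end{equation}
\end{enumerate}
\end{defn}

A function satisfying (i) has a progressive version bounded everywhere by $R$ (Lemma \ref{lem:meas}). We always work with such a version.

\subsection{A flow transformation}

By a \emph{test function} we mean a Borel function $\vp$ on $(-\infty,T)\times\R^d\times I$ which is $C^1$ in $(t,x)$, has $\vp$, $\partial_t\vp$, $\nabla\vp$ bounded, and vanishes for $(t,x)$ outside a compact subset of $(-\infty,T)\times\R^d$. For fixed $\omega$ and bounded $f$, define
\[
c(t,x,\xi)=1_{t\ge0}\,b(x+W_t,\xi),\qquad A\vp=\partial_t\vp+\Div(c\vp),\qquad (Lf,\vp)=-(f,A\vp).
\]
Thus $L=\partial_t+c\cdot\nabla$, and $L$ annihilates functions of $\xi$ alone.

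As is customary for transport equations, we encode an initial datum $f_0$ by setting $f_t=f_0$ for $t<0$. Suppose that $\alpha\vp$ is a test function for every $\alpha\in C_c^\infty(-\infty,T)$. Then
\begin{equation}\label{eq:primitive}
t\mapsto\langle f_t,\vp_t\rangle-\langle f_0,\vp_0\rangle-\int_0^t\langle f,A\vp\rangle\,dr
\end{equation}
vanishes for $t<0$, and its distributional derivative is $\alpha\mapsto(Lf,\alpha\vp)$. In particular, \eqref{eq:primitive} is a.e.\ nonpositive if $(Lf,\alpha\vp)\le0$ for all $\alpha\ge0$.

\begin{prop}\label{prop:frame}
Let $u$ and $m$ satisfy (i) and (ii) of Definition \ref{def:entropy}. Put $\tilde\chi(t,x,\xi)=\chi(t,x+W_t,\xi)$, and let $\tilde m$ be the image of $m$ under $(t,x,\xi)\mapsto(t,x-W_t,\xi)$. Then (iii) holds if and only if, almost surely,
\begin{equation}\label{eq:path}
L\tilde\chi=\partial_\xi\tilde m\quad\text{in }\mathcal D'((-\infty,T)\times\R^{d+1}).
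\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:primitive}, equation \eqref{eq:path} means that for all $\vp\in C_c^\infty(\R^{d+2})$ and a.e.\ $t\in[0,T]$,
\begin{equation}\label{eq:pathint}
\langle\tilde\chi_t,\vp_t\rangle=\langle\chi_0,\vp_0\rangle+\int_0^t\langle\tilde\chi,A\vp\rangle\,dr-\int_{[0,t]}\partial_\xi\vp\,d\tilde m.
\end{equation}
The functions $\chi$, $\chi b$, $\chi\Div b$ are bounded in $L^1_{x,\xi}$, and $m$ is finite. Hence \eqref{eq:ito} and \eqref{eq:pathint} are both stable under bounded pointwise convergence of $\vp$ and its derivatives up to order two; for the stochastic integral, use the It\^o isometry. In each of them we may therefore replace $C_c^\infty$ by the countable family
\[
\vp=e^{i(\sigma t+k\cdot x+l\xi)},\qquad(\sigma,k,l)\in\mathbb Q^{d+2}.
\]
Indeed, these exponentials are limits of their cutoffs. Conversely, a function in $C_c^\infty$ is a limit of partial Fourier sums of its $2\pi n$-periodizations.

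For such an exponential put
\[
Y_t=\langle\chi_t,\vp_t\rangle,\quad Z_t=e^{-ik\cdot W_t},\quad
V_t=\int_0^t\langle\chi,\partial_t\vp+\Div(b\vp)\rangle\,dr-\int_{[0,t]}\partial_\xi\vp\,dm.
\]
The process $V$ is adapted, c\`adl\`ag and of finite variation. Since $\vp(t,x-W_t,\xi)=Z_t\vp(t,x,\xi)$, the identities \eqref{eq:ito} and \eqref{eq:pathint} say that $Y$ agrees $dt\otimes P$-a.e.\ with a c\`adl\`ag semimartingale, started from $Y_{0-}=\langle\chi_0,\vp_0\rangle$, which satisfies respectively
\[
dY=dV+Y\big(ik\cdot dW-\tfrac12|k|^2dt\big)\qquad\text{and}\qquad d(ZY)=Z\,dV.
\]
We have $dZ^{\pm1}=Z^{\pm1}(\mp ik\cdot dW-\frac12|k|^2dt)$. It\^o's product rule for $Z\cdot Y$ turns the first equation into the second, and the same rule for $Z^{-1}\cdot(ZY)$ turns the second into the first.
\end{proof}

\subsection{Existence of generalized solutions}

Call a test function \emph{increasing} if it is nondecreasing in $\xi$. No sign condition is imposed.

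\begin{defn}\label{def:gen}
Let $|u_0|\le R$. A \emph{generalized solution} on $I$ with datum $u_0$ is a progressive function $h:[0,T]\times\Omega\times\R^d\times I\to[0,1]$, nonincreasing in $\xi$ and continued by $h_0=1_{\xi<u_0}$ for $t<0$, such that almost surely
\begin{equation}\label{eq:gen}
(Lh,\vp)\le0\qquad\text{for all increasing test functions }\vp.
\end{equation}
\end{defn}

It suffices to check \eqref{eq:gen} for test functions that are smooth and nondecreasing in $\xi$ on all of $\R$. To see this, continue $\vp$ by its values at $\xi=\pm R$ and mollify. Then $\vp$, $\partial_t\vp$ and $\nabla\vp$ converge boundedly a.e., and \eqref{eq:gen} involves no other derivative.

\begin{thm}\label{thm:exist}
For every Borel function $u_0$ with $|u_0|\le R$ there is a generalized solution on $I$.
\end{thm}

The construction uses a classical monotone scheme; compare Crandall and Majda \cite{CM} and, for the kinetic form of such schemes, Dotti and Vovelle \cite{DoV}.

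\begin{proof}
\emph{Step 1: The scheme.} Let $z$ range over the $2d$ vectors $\pm e_1,\dots,\pm e_d$. Put $a_z=\frac12(B+c\cdot z)$ for $t\ge0$, $\xi\in I$, and $a_z=0$ otherwise. Then $0\le a_z\le B$, and $\sum_za_zz=c$ for $\xi\in I$. For $\ve>0$ consider
\begin{equation}\label{eq:scheme}
\partial_tv(t,x)=\frac1\ve\sum_z\int_{v(t,x)}^{v(t,x-\ve z)}a_z(t,x,\xi)\,d\xi,\qquad v(t,\cdot)=u_0\quad(t\le0).
\end{equation}
The right-hand side is Lipschitz in $v$ for the supremum norm, with constant $4dB/\ve$. Picard iteration in the space of bounded progressive functions gives a solution $v$, Lipschitz in $t$ for every $(\omega,x)$. Because $a_z\ge0$ vanishes for $\xi\notin I$, the right-hand side is nonpositive where $v(t,x)\ge R$ and nonnegative where $v(t,x)\le-R$. Hence $|v|\le R$. Set $h^\ve=1_{\xi<v}$ for $\xi\in I$.

\emph{Step 2: The approximate inequality.} Fix $\omega$ and a smooth increasing test function $\vp$. For $s,s'\in I$, in either order, monotonicity gives
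\[
\vp(t,x,s)\int_s^{s'}a_z\,d\xi\le\int_s^{s'}a_z\vp\,d\xi.
\]
Since $\int_Ih^\ve\vp\,d\xi=\int_{-R}^v\vp\,d\xi$, the chain rule and \eqref{eq:scheme} yield, for every $x$ and a.e.\ $t$,
\[
\partial_t\int_Ih^\ve\vp\,d\xi\le\int_Ih^\ve\partial_t\vp\,d\xi
+\sum_z\int_I\frac{h^\ve(x-\ve z)-h^\ve(x)}{\ve}\,a_z\vp\,d\xi.
\]
Integrate in $(t,x)$ and move the difference quotients onto $a_z\vp$. As $0\le h^\ve\le1$, we obtain
\begin{equation}\label{eq:approx}
(Lh^\ve,\vp)\le\Big\|\sum_z\frac{(a_z\vp)(x+\ve z)-(a_z\vp)(x)}{\ve}-\Div(c\vp)\Big\|_{L^1_{t,x,\xi}}.
\end{equation}
The right-hand side tends to $0$ with $\ve$, because $a_z\vp\in L^1_{t,\xi}(W^{1,1}_x)$ and $\sum_zz\cdot\nabla(a_z\vp)=\Div(c\vp)$.

\emph{Step 3: The limit.} The sequence $h^{1/n}$ is bounded in the Hilbert space of progressive functions that are square integrable for $e^{-|x|}dt\,dP\,dx\,d\xi$. By weak compactness and Mazur's lemma, there are convex combinations $\bar h^n$ of $\{h^{1/j}:j\ge n\}$ which converge strongly and, after passing to a subsequence, a.e. The function $h=\limsup_n\bar h^n$ is progressive, $[0,1]$-valued and nonincreasing in $\xi$. For a.e.\ $\omega$ we have $\bar h^n\to h$ a.e.\ in $(t,x,\xi)$. For these $\omega$, dominated convergence and \eqref{eq:approx} give $(Lh,\vp)=\lim_n(L\bar h^n,\vp)\le0$ for every smooth increasing $\vp$.
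\end{proof}

\section{Well-posedness of entropy solutions}\label{sec:wp}

Here is the theorem of \cite{GM} in full.

\begin{thm}\label{thm:main}
Assume \eqref{eq:H} with $d<p\le\infty$. Each $u_0\in(L^1\cap L^\infty)(\R^d)$ gives rise to exactly one entropy solution $u$ of \eqref{eq:scl}, and $|u|\le\|u_0\|_{L^\infty}$ a.e. If $u^1,u^2$ are the solutions with data $u_0^1,u_0^2$, then
\[
\E\|u^1_t-u^2_t\|_{L^1}\le C\|u^1_0-u^2_0\|_{L^1}\qquad\text{for a.e. }t\in[0,T].
\]
With $M=\max_i\|u_0^i\|_{L^\infty}$, the constant $C$ depends only on $d$, $p$, $T$ and the norms $\|b\|_{L^\infty(\R^d\times[-M,M])}$ and $\|\Div b\|_{L^p_x(L^\infty_\xi([-M,M]))}$.
\end{thm}

Let $G_s$ be the Gaussian density of $W_s$ and let $p'$ be the exponent conjugate to $p$. By scaling, $\|G_s\|_{L^{p'}}$ and $\|\nabla G_s\|_{L^{p'}}$ are constant multiples of $s^{-d/(2p)}$ and $s^{-1/2-d/(2p)}$. Both are integrable at $0$, since $p>d$. We can therefore fix $\lambda>0$, depending only on $d$, $p$ and $\|F\|_{L^p}$, such that
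\begin{equation}\label{eq:lambda}
2\|F\|_{L^p}\int_0^\infty e^{-\lambda s}\big(\|G_s\|_{L^{p'}}+\|\nabla G_s\|_{L^{p'}}\big)\,ds\le1.
\end{equation}
The theorem rests on the next two statements. The first is the key estimate, and the second recovers the kinetic measure.

\begin{lem}\label{lem:key}
Let $h^1,h^2$ be generalized solutions on $I$ with data $u_0^1,u_0^2\in L^1(\R^d)$. For a.e.\ $t\in[0,T]$,
\[
\E\int_{\R^d\times I}h^1_t(1-h^2_t)\,dx\,d\xi\le2e^{(\lambda+B)t}\int_{\R^d}(u_0^1-u_0^2)^+\,dx.
\]
\end{lem}

\begin{prop}\label{prop:equiv}
Let $u$ be progressive and $u_0\in L^1(\R^d)$, with $|u|,|u_0|\le R$. Then $u$ is an entropy solution with datum $u_0$ if and only if $h=1_{\xi<u(t,x+W_t)}$ is a generalized solution on $I$ with datum $u_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The zero function solves the problem with datum $0$. For $u_0\ne0$ take $R=\|u_0\|_{L^\infty}$, and let $h$ be given by Theorem \ref{thm:exist}. Lemma \ref{lem:key} with $h^1=h^2=h$ shows that $h\in\{0,1\}$ a.e. Being nonincreasing in $\xi$, the function $h$ equals $1_{\xi<v}$ a.e., where $v=-R+\int_Ih\,d\xi$ is progressive and $|v|\le R$. By Proposition \ref{prop:equiv}, $u(t,x)=v(t,x-W_t)$ is an entropy solution.

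Now let $u^1,u^2$ be any entropy solutions, and let $R$ bound them and their data. By Proposition \ref{prop:equiv}, the functions $h^i=1_{\xi<u^i(t,x+W_t)}$ are generalized solutions on $I$. Moreover
\[
\int_Ih^1(1-h^2)\,d\xi=(u^1-u^2)^+(t,x+W_t).
\]
Applying Lemma \ref{lem:key} to $(h^1,h^2)$ and to $(h^2,h^1)$ and adding, we get the stability estimate with $C=2e^{(\lambda+B)T}$. In particular, solutions are unique. They therefore coincide with those just constructed, and we may take $R=M$.
\end{proof}

We turn to Lemma \ref{lem:key}, starting with its pathwise part. The product $h^1(1-h^2)$ is the usual quantity in kinetic uniqueness proofs; see for instance Debussche and Vovelle \cite{DV}. The last step below is the commutator lemma of \cite{DL}, whose proof we include.

\begin{lem}\label{lem:kato}
Let $h^1,h^2$ be generalized solutions on $I$ and put $q=h^1(1-h^2)$. Almost surely, $(Lq,\psi)\le0$ for all test functions $\psi\ge0$ independent of $\xi$.
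\end{lem}

\begin{proof}
Fix $\omega$ for which both solutions satisfy \eqref{eq:gen}, and write $h=h^1$, $g=1-h^2$. Let $\kappa=\bar\rho^\delta(t)\rho^\ve(x)$, with $\delta$ so small that the convolutions below involve only times less than $T$. Both $\psi\,(g*\kappa)$ and $-(\psi h)*\kappa$ are increasing test functions. Since $Lg=-Lh^2$ and $\kappa$ is even,
\[
\big(Lh,\psi\,(g*\kappa)\big)\le0,\qquad
\big((Lg)*\kappa,\psi h\big)=\big(Lh^2,-(\psi h)*\kappa\big)\le0.
\]
As $g*\kappa$ is smooth in $(t,x)$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\big(L(h\,(g*\kappa)),\psi\big)=\big(Lh,\psi\,(g*\kappa)\big)+\big(L(g*\kappa),\psi h\big)\le(r,\psi h),
\end{equation}
where
\[
r=L(g*\kappa)-(Lg)*\kappa=c\cdot\nabla(g*\kappa)-\Div\big((cg)*\kappa\big)+(g\Div c)*\kappa.
\]
Let $\delta\to0$ and then $\ve\to0$. The left-hand side of \eqref{eq:leibniz} tends to $(Lq,\psi)$, so it remains to show that $r\to0$ in $L^1_{loc}$.

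The formula for $r$ contains no time derivative. Hence, as $\delta\to0$, it converges in $L^1_{loc}$ to
\[
r^\ve=\int g(x-\ve y)\,\frac{c(x)-c(x-\ve y)}{\ve}\cdot\nabla\rho(y)\,dy+(g\Div c)*\rho^\ve,
\]
where $t$ and $\xi$ are suppressed. Since $Dc\in L^1_{loc}$, the difference quotient tends to $(Dc)y$ in $L^1_{loc}$, with local norms bounded uniformly for $y$ in the support of $\rho$. Also $g(\cdot-\ve y)\to g$ boundedly and locally in measure. Using $\int y_j\partial_i\rho\,dy=-\delta_{ij}$, we conclude that $r^\ve\to-g\Div c+g\Div c=0$ in $L^1_{loc}$.
\end{proof}

To localize in space we use Kru\v zkov's cones \cite{Kru}. Let $\beta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For integers $N>BT$ put $\zeta(t,x)=\beta(|x|+Bt-N)$. This function is smooth for $t\le T$ and increases to $1$ as $N\to\infty$. Since $\partial_t\zeta+c\cdot\nabla\zeta\le0$ for $\xi\in I$, we have there
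\begin{equation}\label{eq:cone}
A(\zeta\psi)\le\zeta A\psi\qquad\text{for every $C^1$ function }\psi(t,x)\ge0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $F^\ve=F*\rho^\ve$. It is smooth, nonnegative and bounded with bounded gradient, and $\|F^\ve\|_{L^p}\le\|F\|_{L^p}$. Define
\begin{equation}\label{eq:weight}
\psi(t,x)=1+2\int_t^Te^{-\lambda(s-t)}F^\ve(x+W_s)\,ds.
\end{equation}
For every $\omega$ this is a $C^1$ function with $\psi\ge1$ and
\[
\partial_t\psi=\lambda(\psi-1)-2F^\ve(x+W_t).
\]
For $0\le t<s$ we have $\E[F^\ve(x+W_s)\mid\F_t]=(G_{s-t}*F^\ve)(x+W_t)$, and likewise for the gradient. H\"older's inequality and \eqref{eq:lambda} thus give
\begin{equation}\label{eq:cond}
1\le\E[\psi_t\mid\F_t]\le2,\qquad\big|\E[\nabla\psi_t\mid\F_t]\big|\le1.
\end{equation}
Now $A\psi=\partial_t\psi+c\cdot\nabla\psi+\psi\Div c$, where $c_t$ and $\Div c_t$ are $\F_t$-measurable, $|c_t|\le B$ and $\Div c_t\le F(x+W_t)$. Therefore, for all $t\in[0,T]$, $x\in\R^d$ and $\xi\in I$,
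\begin{equation}\label{eq:drift}
\E[(A\psi)_t\mid\F_t]\le\lambda+B+2(F-F^\ve)(x+W_t).
\end{equation}

Let $q=h^1(1-h^2)\ge0$. The null set in Lemma \ref{lem:kato} does not depend on the test function, so the lemma applies to the random functions $\alpha\zeta\psi$ with $0\le\alpha\in C_c^\infty(-\infty,T)$. By \eqref{eq:primitive}, \eqref{eq:cone} and $\psi\ge1$, for a.e.\ $(t,\omega)$,
\[
\langle q_t,\zeta_t\rangle\le\langle q_t,\zeta_t\psi_t\rangle\le\langle q_0,\psi_0\rangle+\int_0^t\langle q,\zeta A\psi\rangle\,dr.
\]
All terms are integrable in $\omega$, since $|A\psi|\le C_\ve(1+F(x+W_r))$. Take expectations. As $q_r$ is $\F_r$-measurable, we may condition on $\F_r$ inside the last integral. By \eqref{eq:cond} and \eqref{eq:drift}, the bounded function $y(t)=\E\langle q_t,\zeta_t\rangle$ satisfies, for a.e.\ $t$,
\[
y(t)\le2\|q_0\|_{L^1}+(\lambda+B)\int_0^ty\,dr+4R\,\E\int_0^T\!\!\int_{|x|\le N+1}|F-F^\ve|(x+W_r)\,dx\,dr.
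\]
The innermost integral is at most $C_N\|F\|_{L^p}$ and tends to $0$ with $\ve$ for each $(r,\omega)$. So the last term vanishes in the limit $\ve=1/n\to0$, and Gronwall's lemma gives $y(t)\le2e^{(\lambda+B)t}\|q_0\|_{L^1}$ a.e. Let $N\to\infty$, and note that $\|q_0\|_{L^1}=\int(u_0^1-u_0^2)^+dx$.
\end{proof}

It remains to identify generalized solutions of the form $1_{\xi<v}$ with entropy solutions.

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
The function $\tilde\chi$ equals $h-1_{\xi<0}$ for $\xi\in I$ and vanishes otherwise, so $L\tilde\chi=Lh$. If $u$ is an entropy solution, Proposition \ref{prop:frame} gives $(Lh,\vp)=-\int\partial_\xi\vp\,d\tilde m\le0$ for all smooth $\vp$ nondecreasing in $\xi\in\R$ with compact support in $(t,x)$. Hence $h$ is a generalized solution.

Conversely, fix $\omega$ for which \eqref{eq:gen} holds; on the remaining null set put $\tilde m=0$. The formula
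\begin{equation}\label{eq:measure}
\int\eta\,d\tilde m=-\Big(L\tilde\chi,\int_{-\infty}^\xi\eta\,d\xi'\Big),\qquad\eta\in C_c^\infty((-\infty,T)\times\R^{d+1}),
\end{equation}
defines a nonnegative distribution, that is, a Radon measure $\tilde m\ge0$. Taking $\eta=\partial_\xi\vp$ gives \eqref{eq:path}. Clearly $\tilde m$ vanishes on $\{t<0\}$. It also vanishes on $\{|\xi|>R\}$: if $\eta$ is supported there, its primitive is independent of $\xi$ on $I$, and \eqref{eq:gen} applies to it with both signs.

For the bounds, observe that $\sgn(\xi)\tilde\chi=|\tilde\chi|\le1$ a.e., and that $A\zeta\le|\Div c|$ by \eqref{eq:cone}. Using \eqref{eq:primitive} with the increasing functions $\zeta\sgn\xi$ and $\zeta\xi$, we get for a.e.\ $t$
\begin{align*}
\langle|\tilde\chi_t|,\zeta_t\rangle&\le\|u_0\|_{L^1}+TK,\\
\langle|\xi\tilde\chi_t|,\zeta_t\rangle+\int_{[0,t]}\zeta\,d\tilde m&\le R\big(\|u_0\|_{L^1}+TK\big).
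\end{align*}
Letting $N\to\infty$, and $t\uparrow T$ in the second line, we obtain deterministic bounds for $\|u_t\|_{L^1}$ and for the mass of $\tilde m$.

Let $m$ be the image of $\tilde m$ under $(t,x,\xi)\mapsto(t,x+W_t,\xi)$, with no mass at $t=T$. By \eqref{eq:measure} and Lemma \ref{lem:meas}, it has the required measurability. Thus (i) and (ii) of Definition \ref{def:entropy} hold, and Proposition \ref{prop:frame} gives (iii).
\end{proof}

\begin{rem}\label{rem:half}
Theorem \ref{thm:main} remains true for $p>d/2$, $p\ge1$. The condition $p>d$ was used only for \eqref{eq:lambda}, and so only to obtain $\E[\psi_0]\le2$ and \eqref{eq:drift}. Put $k_\lambda=\int_0^\infty e^{-\lambda s}|\nabla G_s|\,ds$, so that $\|k_\lambda\|_{L^1}=C_d\lambda^{-1/2}$. For $p>d/2$ we can choose $\lambda$ with
\[
B\|k_\lambda\|_{L^1}\le\tfrac12,\qquad4\|F\|_{L^p}\int_0^\infty e^{-\lambda s}\|G_s\|_{L^{p'}}\,ds\le1.
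\]
The Neumann series gives $H\ge0$ with $H=F+Bk_\lambda*H$ and $\|H\|_{L^p}\le2\|F\|_{L^p}$. Replace $F^\ve$ by $H^\ve=H*\rho^\ve$ in \eqref{eq:weight}. Then $\E[\psi_t\mid\F_t]\le2$ as before, and
\[
B\big|\E[\nabla\psi_t\mid\F_t]\big|\le2B(k_\lambda*H^\ve)(x+W_t)=2(H^\ve-F^\ve)(x+W_t).
\]
Since $\partial_t\psi=\lambda(\psi-1)-2H^\ve(x+W_t)$, the terms in $H^\ve$ cancel and \eqref{eq:drift} still holds.
\end{rem}

\section{Appendix: measurability}

\begin{lem}\label{lem:meas}
\emph{(a)} If $u$ satisfies (i) of Definition \ref{def:entropy}, then it agrees a.e.\ with a progressive function bounded by $R$.

\emph{(b)} The measure $m$ in the proof of Proposition \ref{prop:equiv} is weakly-$*$ measurable, and $\int_{[0,t]}\vp\,dm$ is progressive for every bounded continuous $\vp$.
\end{lem}

\begin{proof}
(a) The function $\langle\chi_t,\rho^{1/n}(x-\cdot)1_I\rangle$ is bounded by $R$, progressive for each $x$ and continuous in $x$. It is therefore jointly progressive. Its upper limit as $n\to\infty$ equals $u$ a.e., by Lebesgue's differentiation theorem.

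(b) Fix $t\le T$. By \eqref{eq:measure}, $\int\eta\,d\tilde m$ is $\F_t$-measurable whenever $\eta$ is supported in times less than $t$. By the monotone class theorem, so is $\int_{[0,t)}g\,d\tilde m$ for every bounded $\F_t\otimes\mathcal B$-measurable $g(\omega;r,x,\xi)$. The choice $g=\vp(r,x+W_{r\wedge t},\xi)$ shows that $\int_{[0,t)}\vp\,dm$ is adapted. For $t=T$ this gives weak-$*$ measurability. As the filtration is right-continuous and $m$ has no mass at time $T$, the right-continuous process $\int_{[0,t]}\vp\,dm$ is adapted too, hence progressive.
\end{proof}

\end{document}
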